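# Removing Connected Obstacles Beyond the Plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** In obstacle removal problems one asks for a path between two given points that meets at most $k$ obstacles. For connected obstacles, this amounts to finding a path with at most $k$ colors in a graph in which every color induces a connected subgraph. The problem is known to be fixed-parameter tractable on planar graphs and intractable on apex graphs, while its complexity has remained open even on the torus.

We determine its parameterized complexity on every minor-closed graph class. Let $H_{r,h}$ be a chain of $r$ copies of $K_{2,h}$, together with an apex adjacent to the $h$ middle vertices of each copy. If a class excludes some $H_{r,h}$, then the problem can be solved on it in time $f(k)\cdot N^{O(r)}$, even with weighted colors. Otherwise it is W[2]-hard. The linear dependence of the exponent on $r$ is optimal under the exponential time hypothesis. On surfaces of Euler genus $g$, our algorithm runs in time $(k+g)^{O(k^2)}\cdot N^{O(1)}$.

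## 1 Introduction

Finding a path that meets few of a given set of overlapping obstacles is a well-studied task in computational geometry. It is known as *barrier resilience* in the context of sensor networks [9, 12] and as *minimum constraint removal* in motion planning [7]. By passing to the dual of the arrangement and treating each obstacle as a color, one obtains the problem of finding a path with at most $k$ colors. Without further assumptions this problem is W[SAT]-hard parameterized by $k$, even in planar graphs [2].

The situation changes when each obstacle is connected. Eiben and Lokshtanov [3] showed that the planar problem then becomes *fixed-parameter tractable* (FPT), with running time $k^{O(k^3)}N^{O(1)}$ on inputs of size $N$. Kumar et al. [11] improved this to $2.3146^kN^{O(1)}$ by a reduction to Odd Cycle Transversal. Both algorithms depend on the way curves separate the plane. Some restriction on the graph is unavoidable: Eiben and Kanj [2] noted that one additional vertex can connect all colors, which makes the problem hard on apex graphs. This leaves the question of which graphs, apart from planar ones, allow us to benefit from connectivity. To our knowledge, the answer was not known for any surface other than the sphere.

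**Contribution.** We answer this question for all minor-closed classes. The problem we consider is the following.

> **Connected Colored Path (CCP)**
>
> *Input:* A graph $G$, a set $\chi(v)$ of colors for each vertex $v$ such that the vertices carrying any one color induce a connected subgraph, vertices $s,t$, and an integer $k\ge1$.
>
> *Question:* Is there an $s$–$t$ path whose vertices carry at most $k$ colors in total?

Our algorithm solves the more general version in which colors have non-negative integer weights, and one minimizes the total weight of the at most $k$ colors used.

The complexity of CCP is governed by a single family of graphs. The *chain* $H_{r,h}$ consists of *joints* $u_0,\dots,u_r$, an *apex*, and $h$ *links* on each *level* $a\in\{1,\dots,r\}$. A link on level $a$ is adjacent precisely to $u_{a-1}$, $u_a$ and the apex. In particular, $H_{1,h}=K_{3,h}$.

Our main result is an algorithm that solves CCP on $H_{r,h}$-minor-free graphs in time $f(k,r,h)\cdot N^{4r+O(1)}$ (Theorem 17). The problem is W[2]-hard on the chains themselves, and the exponent must grow linearly in $r$ under the exponential time hypothesis (ETH). We thus obtain a dichotomy, along with the optimal exponent up to a constant factor on its tractable side (Theorem 19).

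The function $f$ arises from Ramsey's theorem and is very large. For $K_{3,h}$-minor-free graphs a shorter analysis gives the bound $(k+h)^{O(k^2)}N^{O(1)}$, which covers all surfaces (Theorem 20 and Corollary 21). The algorithm is the same in all cases, and it needs neither an embedding nor the values of $r$ and $h$.

**Proof Overview.** As in the algorithm of Eiben and Lokshtanov [3], we grow color sets in rounds and prune them separately for each vertex that they reach. In our setting an unbounded number of sets may survive at a vertex. We bound this number by $f\cdot N^{2r-1}$ in three steps.

1. We use a pruning rule which exchanges colors that cannot be needed later. It ensures that in a sunflower of surviving sets, almost all petals are joined to $t$ by a small union of color classes and contracted vertices (Section 3).
2. We prove a sunflower lemma for paths of unbounded length. In the absence of a chain minor, among many paths with small disjoint color sets there are many that meet only in a bounded set of vertices (Section 4).
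3. We show that too many survivors give rise to $r$ nested sunflowers. By the first two steps, each of them supplies one level of a chain minor (Section 5).

Step 2 takes the place of planarity. Its difficulty is that paths with disjoint colors can cross each other arbitrarily often at colorless vertices.

**Related Work.** Korman et al. [9] gave fixed-parameter algorithms for unit disks and certain fat obstacles. Eiben and Kanj [2] treated planar graphs with the treewidth or the path length as a second parameter. The planar problem also has a constant-factor approximation [10]. The technique of finding a sunflower among candidate curves and then showing that few petals can interact with a distant part of the instance was used in the plane by Eiben and Lokshtanov [3] and, for inserting edges into simple drawings, by Ganian et al. [6]. Step 3 relies on a variant of Füredi's theorem on homogeneous set systems [5].

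## 2 Preliminaries

We write $[m]=\{1,\dots,m\}$, and $P[x,y]$ for the subpath of a path $P$ between $x$ and $y$. Subgraphs are identified with their vertex sets when convenient. Two vertex sets *touch* if they intersect or are joined by an edge. For parameterized complexity we refer to [1].

**Sunflowers.** Distinct sets form a *sunflower* with *core* $C$ if any two of them intersect in exactly $C$.

**Lemma 1** ([4]). *Any family of more than $k!(m-1)^k$ sets of the same size $k'\le k$ contains a sunflower with $m\geq 2$ members.*

We also use Ramsey's theorem for graphs and hypergraphs, and the Erdős–Szekeres theorem that any $n^2$ distinct numbers contain a monotone subsequence of length $n$. By Turán's theorem, an $m$-vertex graph of average degree $d$ has an independent set of size at least $m/(d+1)$. This implies the following.

**Observation 2.** *A digraph with $m$ vertices and out-degrees at most $d$ has an independent set of size at least $m/(2d+1)$.*

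**Problem Terminology.** The *class* $V_c$ of a color $c$ is the connected set of vertices carrying it. A path $P$ *uses* the set $\chi(P)$ of all colors on its vertices.

For a color set $S$, let $F(S)$ be the subgraph induced by the vertices $v$ with $\chi(v)\subseteq S$. Let $R(S)$ be the component of $s$ in $F(S)$, which is empty if $\chi(s)\not\subseteq S$. We say that $S$ *reaches* $v$ if $v\in R(S)$, and that $S$ is *minimal for* $v$ if in addition no proper subset reaches $v$. A *solution* is a set of at most $k$ colors that reaches $t$.

If the colors are $c_1,\dots,c_p$, we replace each weight $w(c_i)$ by $2^{p+1}w(c_i)+2^i$. We may therefore assume that weights are positive and that distinct sets have distinct weights.

A vertex without colors is *blank*. A colored graph is *reduced* if its classes are connected and no two blank vertices are adjacent. Two paths are *color-disjoint* if they use no common color. Such paths can meet only in blank vertices.

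For a color set $C$ and $X\subseteq R(C)$, we obtain $G\langle C,X\rangle$ from $G-X$ by erasing the colors in $C$ and contracting each component of blank vertices. This is a reduced minor of $G$, and the classes of colors outside $C$ are unaffected. We use the same name for a vertex of $G-X$ and for the vertex of $G\langle C,X\rangle$ containing it. If $C\subseteq S$, then each vertex of $G\langle C,X\rangle$ is contained in $R(S)$ or disjoint from it, so $R(S)$ also defines a vertex set of that graph.

## 3 Live Colors

Consider a solution path after it leaves $R(S)$ for the last time. Colors of $S$ that do not occur on this final part can be traded for cheaper ones. We begin with an efficiently computable superset of the colors that may occur there.

**Definition 3.** For $C\subseteq S$, an *$(S,C)$-piece* is a class $V_c$ with $c\notin C$, or a component of $F(C)$ that is disjoint from $R(S)$. A color $c\in S$ is *live* in $S$ if for every $C\subseteq S\setminus\{c\}$ there is a sequence of at most $2k$ $(S,C)$-pieces such that consecutive pieces touch, the first is $V_c$, and the last contains $t$.

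For $|S|\le k$, breadth-first search finds the live colors in time $2^kN^{O(1)}$.

**Lemma 4.** *If a path $Q$ contains $t$, avoids $R(S)$ and uses at most $k$ colors, then every color in $S\cap\chi(Q)$ is live in $S$.*

*Proof.* Fix such a color $c$ and a set $C\subseteq S\setminus\{c\}$. The path $Q$ is covered by the classes of the colors in $\chi(Q)\setminus C$ and the components of $F(C)$ that meet $Q$. These are pieces, since a component of $F(C)$ that meets $R(S)$ lies inside it. Take a shortest touching sequence of them from $V_c$ to a piece containing $t$. It has at most $k$ classes. Distinct components do not touch, so each component in the sequence is preceded by a class. ∎

### 3.1 The Algorithm

We reject if $|\chi(s)|>k$, and otherwise proceed in rounds $0,\dots,k$. The only *offer* in round $0$ is $\chi(s)$. The offers in round $i+1$ are the sets $S\cup\chi(u)$ of size at most $k$, where $S$ is a survivor of round $i$ and $u\in V(G)$. In each round we do the following.

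1. Record the offers that reach $t$. Among the other offers, those that are minimal for a vertex $v$ are the *candidates for $v$*.
2. Discard a candidate $S$ for $v$ if there are a candidate $S'$ for $v$ and a set $S''\subseteq S\cup S'$ such that $S''$ reaches $v$, contains all live colors of $S$, and satisfies $|S''|\le|S|$ and $w(S'')<w(S)$.
3. The remaining candidates for $v$ are the *survivors for $v$*.

In the end we output the lightest recorded set, or reject if there is none. Whenever we consider several survivors for $v$, they belong to the same round.

**Lemma 5.** *The algorithm finds an optimal solution if one exists. If no vertex has more than $\sigma\ge1$ survivors in any round, then it runs in time $2^{O(k)}\sigma^2N^{O(1)}$.*

*Proof.* The running time is immediate. Let $S^*$ be the optimal solution, which is minimal for $t$. Call a pair $(S,v)$ *good* if $S\subseteq S^*$ is minimal for $v$, and either $v=t$ or $F(S^*)-R(S)$ contains a path $Q$ from a neighbor of $v$ to $t$. We show by induction on $|S|$ that for every good pair, $S$ is offered in some round $i\le|S|$, and survives for $v$ if $v\ne t$. This suffices because $(S^*,t)$ is good.

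If $S=\chi(s)$, then $S$ is offered in round $0$. Otherwise take an $s$–$v$ path $P$ in $F(S)$. Let $v'$ be the last vertex of $P$ that is reached by a proper subset of $S$, and let $S_0\subsetneq S$ be minimal for $v'$. By minimality $v'\neq v$ and $v'\ne t$. Let $u$ be the successor of $v'$ on $P$. The set $S_0\cup\chi(u)$ reaches $u$, and so it equals $S$. The path $P[u,v]$, followed by $Q$ if $v\ne t$, shows that $(S_0,v')$ is good. By induction, $S$ is offered in a round $i\le|S_0|+1\le|S|$.

If $v\ne t$, then $S$ does not reach $t$ and is a candidate for $v$. Suppose it is discarded because of a set $S''$. By Lemma 4, the set $S''\cup(S^*\setminus S)$ contains $\chi(Q)$. It is therefore a solution, and it is lighter than $S^*$, a contradiction. ∎

### 3.2 Leads

The next lemma is the only place where our bounds on the number of survivors use the pruning rule.

**Lemma 6.** *Let $S_1,\dots,S_m$ be survivors for $v$ that form a sunflower with core $C$, and let $c_i\in S_i\setminus C$. Let $X\subseteq R(C)$, and let $Z$ be a set of blank vertices of $G'=G\langle C,X\rangle$ such that each of $s,v$ lies in $X$ or in a vertex of $Z$. Then for all but at most $k(|Z|+1)^{|Z|+1}$ indices $i$, there is a connected set $\Lambda_i$ in $G'$ that*

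- *contains $V_{c_i}$ and $t$,*
- *is a union of at most $3k$ classes and at most $2k$ blank vertices, and*
- *avoids $Z\cap R(S_i)$.*

We call $\Lambda_i$ a *lead*.

*Proof.* Consider the subgraph of $G'$ induced by the classes of the colors in $S_i\setminus C$ and the blank vertices outside $Z$. Let $K_i$ be its component containing $V_{c_i}$, and let $D_i$ be the set of colors in $S_i\setminus C$ whose classes lie in $K_i$.

Suppose some $c\in D_i$ is live in $S_i$. Within $K_i$, we can join $V_{c_i}$ to $V_c$ using at most $k$ classes and $k$ blank vertices, since blank vertices are not adjacent. A shortest sequence as in Definition 3 joins $V_c$ to $t$ using at most $2k$ classes and $k$ blank vertices outside $R(S_i)$. The union of the two is a lead.

It remains to count the indices for which $D_i$ has no live color. Let the *pattern* of $i$ consist of $|D_i|$ and the partition of $Z\cup\{s\}$ given by the components of $F(C\cup D_i)$. There are at most $k(|Z|+1)^{|Z|+1}$ patterns. Suppose two such indices $i,j$ have the same pattern. As $D_i\neq D_j$, we may assume $w(D_j)<w(D_i)$. We claim that $S''=(S_i\setminus D_i)\cup D_j$ reaches $v$, in which case $S_i$ would have been discarded.

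Cut an $s$–$v$ path in $F(S_i)$ at all vertices that lie in $X$ or in a vertex of $Z$. A resulting subpath that uses no color of $D_i$ lies in $F(S'')$. Any other subpath has its interior in $K_i$, so its ends are connected in $F(C\cup D_i)$. The patterns agree, and all vertices of $X$ are connected to $s$ in $F(C)$. Hence these ends are also connected in $F(C\cup D_j)\subseteq F(S'')$. ∎

## 4 Untangling Paths

Fix $r$ and $h$, and call a graph *chain-free* if it is reduced and has no $H_{r,h}$ minor. Constants in this section may depend on $r$ and $h$. Our aim is Lemma 13, the sunflower lemma for paths.

### 4.1 Stubs and Tripods

Color classes may overlap, so we first need a way to cut disjoint sets out of them. Suppose each index $i\in[m]$, where $m\ge2$, owns $d$ paths called *legs*. Assume that all legs end in the same vertex, and that the first vertex of a leg lies on no leg of another index. The *stub* of a leg is its maximal initial subpath that avoids all legs of other indices. Stubs are non-empty, and stubs of different indices are disjoint.

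**Lemma 7.** *There is a set $I$ of at least $m/(2d+1)$ indices such that the union $T$ of the legs with index outside $I$ is connected, and every stub with index in $I$ is disjoint from $T$ and adjacent to it.*

*Proof.* For each leg of $i$, draw an arc from $i$ to another index that owns a leg through the vertex following the stub. Take the independent set $I$ given by Observation 2. ∎

**Corollary 8.** *Let $E_1,\dots,E_{3h}$ be $z$–$z'$ paths, where $z\neq z'$. Suppose there are paths $L_i$ from the second vertex of $E_i$ to a common vertex such that $L_i\cap E_j=\emptyset$ for $i\ne j$. Then the graph has a $K_{3,h}$ minor.*

*Proof.* The paths $L_i$ avoid $z$ and $z'$. Apply Lemma 7 to them. Let $B$ be the union, over $i\in I$, of the part of $E_i$ after its last vertex in the stub of $L_i$. Each of the at least $h$ stubs with index in $I$ is disjoint from and adjacent to the three disjoint connected sets $\{z\}$, $B$ and $T$. ∎

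Let $A,B,D$ be disjoint vertex sets. An *$(A,B,D)$-tripod* is a path from $A$ to $B$ with no further vertex in $A\cup B\cup D$, whose second vertex carries a color $c$ such that $V_c$ avoids $A\cup B\cup D$ and has a neighbor in $D$.

**Lemma 9.** *In a reduced graph, suppose that a path $P$ meets each of $2b+2$ disjoint vertex sets. If $P$ uses at most $b$ colors, none of which occurs in these sets, then $P$ contains a tripod for three of the sets.*

*Proof.* For each set, consider the last vertex of $P$ in it. For all but one of the sets, $P$ continues from there to another set, and we take the subpath up to the first such visit. These $2b+1$ subpaths start in blank vertices, so their second vertices are colored. Three of the second vertices share a color $c$. If the first of these three subpaths runs from $A$ to $B$, then one of the other two starts in a set $D\notin\{A,B\}$, and $V_c$ has a neighbor in $D$. ∎

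Put $p=2^{(rh)^2}$ and $\lambda=2p$. We next show that tripods between paths cannot be spread out.

**Lemma 10.** *Let $A,B,D$ be disjoint paths in a chain-free graph. Consider $m\ge(4d+2)\lambda$ families, each consisting of $d$ many $(A,B,D)$-tripods, such that tripods from different families are color-disjoint. Then some set of at most $\lambda$ vertices meets all tripods in at least $m/(4d+2)$ of the families.*

*Proof.* Suppose not. For each tripod choose a leg that starts at its second vertex, runs through $V_c$ to $D$, and follows $D$ to a fixed end. It avoids $A$, $B$ and the tripods of all other families. Apply Lemma 7 to obtain $I$ and $T$.

Start with the tree $B^*=B$ and the set $W=\emptyset$, and repeat the following step $p$ times. Choose an unused index in $I$ that has a tripod avoiding $W$. This is possible because, by assumption, more than $m/(4d+2)\ge\lambda$ indices in $I$ have such a tripod. Follow the tripod from its last vertex $x$ in the corresponding stub until it first hits $B^*$. Add this subpath to $B^*$ and mark $x$. Add to $W$ the first vertex of the tripod and the vertex at which $B^*$ was hit.

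The final tree avoids $A\cup T$, has $p$ marked leaves, and meets each chosen stub only in its marked leaf. No vertex was hit twice. Hence, if we root the tree at an end of $B$, every vertex has at most two children.

Walk from the root to a marked leaf, always entering a subtree with the most marked leaves, and let $B'$ be the path traversed. The number of marked leaves below the current vertex at most halves in each step. So there are at least $\log_2p=(rh)^2$ steps at which the other subtree contains a marked leaf. For each such step, take the path from the other child to a marked leaf, together with the stub containing that leaf. The resulting sets are connected, and they are disjoint from each other and from $A\cup B'\cup T$. They are adjacent to $T$, to distinct vertices of $A$, and to distinct vertices of $B'$.

By the Erdős–Szekeres theorem, $rh$ of these sets attach to $A$ and $B'$ in the same order, after possibly reversing $B'$. Split them into $r$ consecutive groups of size $h$. For $0\le a\le r$, let $U_a$ be the subpath spanned by the attachments of groups $a$ and $a+1$ (where these exist), taken in $A$ for even $a$ and in $B'$ for odd $a$. With the sets $U_a$ as joints, the groups as links and $T$ as the apex, we have an $H_{r,h}$ minor, a contradiction. ∎

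### 4.2 Common Vertices

We now rule out many paths running through many common vertices.

**Lemma 11.** *For every $b$ there are $q$ and $m_0$ such that no chain-free graph contains $m_0$ pairwise color-disjoint paths that use at most $b$ colors each and have $q$ vertices in common.*

*Proof.* Suppose such paths exist, where $q$ is large and $m_0$ is large in terms of $q$. By passing to a subfamily, we may assume that all paths $P_i$ visit the common vertices in the same order $y_1,\dots,y_q$.

For $\alpha<\beta<\gamma<\delta$ and $i\ne j$, consider whether $P_i[y_\alpha,y_\beta]$ meets $P_j[y_\gamma,y_\delta]$. By Ramsey's theorem for pairs of paths, we may assume that this depends only on the quadruple and on whether $i<j$. By Ramsey's theorem for quadruples, we may pass to a long subsequence of the common vertices on which it depends only on whether $i<j$. Renumber this subsequence, and call $P_i^a=P_i[y_a,y_{a+1}]$ a *stretch*. After possibly reversing the numbering of the paths, one of two cases holds.

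*Case 1: $P_i^a$ meets $P_j^{a'}$ whenever $i<j$ and $a+2\le a'$.* Let $n=2b+2$, and take $n$ disjoint stretches near the end of the last path. Every other path has $\lambda n^3+1$ disjoint stretches that each meet all of these $n$. By Lemma 9, it contains $\lambda+1$ disjoint tripods for one triple of them. A $1/n^3$ fraction of the paths yields the same triple. Lemma 10 with $d=\lambda+1$ now gives $\lambda$ vertices that meet $\lambda+1$ disjoint paths, which is impossible.

*Case 2: $P_i^a$ and $P_j^{a'}$ are disjoint whenever $|a-a'|\ge2$.* Single out one path and call it $P_0$. For each other path $P_i$ and each even $a$, let $E_i^a$ be the final subpath of $P_i^a$ that starts at its last vertex on $P_0^{a-1}$. This vertex is blank and differs from $y_{a+1}$, so the second vertex of $E_i^a$ is colored.

For each $i$ there are even numbers $a_0<\dots<a_r$ such that the second vertices of the paths $E_i^{a_\ell}$ share a color $c_i$. We keep $(2r+1)rh$ indices $i$ for which these numbers are the same. For $\ell\in[r]$, choose a leg that starts at the second vertex of $E_i^{a_\ell}$, runs through $V_{c_i}$ to the first vertex of $E_i^{a_0}$, and follows $P_0^{a_0-1}$ to $y_{a_0}$. This leg avoids $P_0$ from $y_{a_0+1}$ on. It also avoids every $E_j^{a_{\ell'}}$ with $j\ne i$ and $\ell'\ge1$.

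Lemma 7 with $d=r$ gives $T$ and a set $I$ of at least $rh$ indices. Assign $h$ of them to each level $\ell\in[r]$, using no index twice. The links on level $\ell$ are the stubs of the $\ell$-th legs of its indices. Let $B_\ell$ be the union, over these indices $i$, of the part of $E_i^{a_\ell}$ after its last vertex in the stub. This set is connected and contains $y_{a_\ell+1}$. Define
$$U_0=P_0^{a_1-1},\qquad U_\ell=B_\ell\cup P_0[y_{a_\ell+1},y_{a_{\ell+1}}]\quad(0<\ell<r),\qquad U_r=B_r.$$

The sets $B_\ell$ are pairwise disjoint, and $B_\ell$ meets $P_0$ only in $P_0[y_{a_\ell},y_{a_\ell+2}]-y_{a_\ell}$. So the sets $U_\ell$ are pairwise disjoint, and they avoid the links and $T$. Each link on level $\ell$ is adjacent to $U_{\ell-1}$, $U_\ell$ and $T$. This is an $H_{r,h}$ minor, a contradiction. ∎

### 4.3 Sunflowers of Paths

Paths may also meet in pairs while every vertex lies on few of them. The following lemma prepares this situation for Lemma 10.

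**Lemma 12.** *For all $n$ and $\delta>0$ there are $\varepsilon_0,\delta'>0$ with the following property. Let $\mathcal P$ be a finite multiset of paths in which two independent uniformly random members meet with probability at least $\delta$. Suppose that each vertex lies on at most an $\varepsilon_0$ fraction of the members. Then there are $n$ disjoint subpaths of members of $\mathcal P$ such that at least a $\delta'$ fraction of the members meets all of them.*

*Proof.* Put $K=\lceil8n^3/\delta^n\rceil$, $\eta=\delta^n/(4n^2)$, $\varepsilon_0=1/K$ and $\delta'=\eta/(K+1)^n$. Let $Q$ be a random member. Cut each $P\in\mathcal P$ into disjoint *segments*, closing a segment as soon as it contains the first vertex of $P$ on $Q$ with probability at least $1/K$. There are at most $K+1$ segments, and for each of them this probability is at most $2/K$.

If for some $P$ an $\eta$ fraction of the members meets at least $n$ segments of $P$, then a $\delta'$ fraction meets the same $n$ segments, and we are done.

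Otherwise choose $Q,P_1,\dots,P_n$ independently. Let $Y_i$ be the segment of $P_i$ containing its first vertex on $Q$, if there is one. By convexity, all $Y_i$ exist with probability at least $\delta^n$. For $i\ne j$, conditioning on $P_i$ and $P_j$ shows that $Y_i$ exists and meets $P_j$ with probability at most
$$\eta+2n/K\le\delta^n/(2n^2).$$
So with probability at least $\delta^n/2$, all $Y_i$ exist and are pairwise disjoint. Fix $P_1,\dots,P_n$ for which this bound holds over the choice of $Q$, and take the most frequent disjoint tuple $(Y_1,\dots,Y_n)$. ∎

A *$b$-bundle* is a non-empty collection of at most $b$ paths that use at most $b$ colors in total.

**Lemma 13.** *For every $b$ there is a $\zeta$, and for every $m'$ there is then an $m$, such that the following holds. Among any $m$ pairwise color-disjoint $b$-bundles in a chain-free graph, there are $m'$ that pairwise meet only within one set $Z$ of at most $\zeta$ blank vertices.*

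*Proof.* Take $q$ from Lemma 11. Put $\zeta=bq$, $b'=b(\zeta+1)$, $n=2b+2$ and $\delta=1/(2m'b'^2)$. With $\varepsilon_0,\delta'$ from Lemma 12, let
$$\varepsilon=\min\{\varepsilon_0/(2b),\ \delta'/(24b'n^3\lambda)\}.$$
Let $m$ be sufficiently large, and number the paths in each bundle.

Start with $Z=\emptyset$. While some vertex $y\notin Z$ lies in at least an $\varepsilon$ fraction of the current bundles, choose $j$ such that $y$ lies on the $j$-th path of at least an $\varepsilon/b$ fraction. Keep only those bundles and add $y$ to $Z$. After $bq$ steps some $j$ would have been chosen $q$ times, contrary to Lemma 11. So the process stops with $|Z|\le\zeta$ and a large number $\mu\ge(\varepsilon/b)^\zeta m$ of bundles. The vertices of $Z$ are blank, and every other vertex lies in fewer than $\varepsilon\mu$ bundles.

Suppose that no $m'$ of the bundles are pairwise disjoint outside $Z$. By Turán's theorem, at least $\mu(\mu/m'-1)\ge\mu^2/(2m')$ ordered pairs of bundles meet outside $Z$. Deleting $Z$ splits the paths of each bundle into at most $b'$ subpaths. Let $\mathcal P$ be the multiset of all these subpaths. Fewer than $m'$ bundles contribute nothing, so $\mu/2\le|\mathcal P|\le b'\mu$. Hence $\mathcal P$ satisfies the hypotheses of Lemma 12.

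We obtain $n$ disjoint paths, and at least $\delta'\mu/(2b')$ bundles contribute a member of $\mathcal P$ that meets all of them. Drop the at most $n$ bundles that supply the $n$ paths, and apply Lemma 9 to one such member from each remaining bundle. At least $\delta'\mu/(4b'n^3)$ bundles yield a tripod outside $Z$ for the same triple. By Lemma 10 with $d=1$, some vertex lies on at least a $1/(6\lambda)$ fraction of these tripods. It lies outside $Z$ and in at least $\varepsilon\mu$ bundles, a contradiction. ∎

## 5 Counting Survivors

In this section a quantity is *bounded* if it is at most a computable function of $k$, $r$ and $h$.

### 5.1 Landmarks

We need a version of Füredi's theorem [5] for tuples, and include the proof for completeness. Recall that a *closure operator* is a monotone map on sets with $I\subseteq\operatorname{cl}(I)=\operatorname{cl}(\operatorname{cl}(I))$. A set $I$ is *closed* if $\operatorname{cl}(I)=I$.

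**Lemma 14.** *For all $L,M$ there is a $\kappa>0$ such that every finite set $\mathcal T$ of $L$-tuples has a subset $\mathcal T^*$ of size at least $\kappa|\mathcal T|$ with a closure operator $\operatorname{cl}$ on the subsets of $[L]$ satisfying the following.*

1. *Tuples of $\mathcal T^*$ that agree on the positions in $I$ agree on $\operatorname{cl}(I)$.*
2. *For every closed $I$, every $\tau\in\mathcal T^*$ and every set $W$ with $|W|\le M$, some tuple of $\mathcal T^*$ agrees with $\tau$ on $I$ and has no entry from $W$ at a position outside $I$.*

*Proof.* Let $\operatorname{cl}(I)$ be the set of positions whose entries are determined, within $\mathcal T$, by the entries on $I$. For a closed set $I$, an *$I$-block* consists of all remaining tuples with given entries on $I$. While some non-empty block violates (2), delete the whole block. If at least half of the tuples remain, we are done.

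Otherwise, note that in each deleted $I$-block at least a $1/(LM)$ fraction of the tuples agree on some position $j\notin I$. Take the union of these subsets for the pair $(I,j)$ that makes it largest. It contains at least $|\mathcal T|/(2^{L+1}L^2M)$ tuples, and within it the entries on $I$ determine the entry at $j$. Restart with this set. Every restart adds a pair $(I,j)$ with $j\in\operatorname{cl}(I)$ and loses none, so there are at most $L2^L$ restarts. ∎

Write $\operatorname{hub}(C,x,X)$ for the component of $x$ in $F(C)-X$. The next lemma finds $r$ successive places at which the members of a large family can be varied.

**Lemma 15.** *For every $M\ge k$ there is a constant $f_0=f_0(k,r,M)$ with the following property. Let $\mathcal S$ be a family of more than $f_0N^{2r-1}$ sets of size at most $k$ that are minimal for $v$. Then there is a non-empty $\mathcal S^*\subseteq\mathcal S$ with equivalence relations $\sim_1,\dots,\sim_{r+1}$, each refining the previous one and the last being equality. Moreover, every $S\in\mathcal S^*$ has color sets $C_1\subseteq\dots\subseteq C_{r+1}=S$ and vertices $x_0=s,x_1,\dots,x_r$ such that, with*
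$$X_0=\emptyset,\qquad z_a=\operatorname{hub}(C_a,x_{a-1},X_{a-1}),\qquad X_a=X_{a-1}\cup z_a,$$
*we have $x_{a-1}\in z_a$ and $X_a\subseteq R(C_a)$ for all $a\in[r+1]$, and the following holds for all $a\in[r]$.*

- **(L1)** *The vertices $x_a$ and $v$ lie in $F(C_a)-X_a$, and $F(C_{a+1})-X_{a-1}$ contains an $x_{a-1}$–$x_a$ path.*
- **(L2)** *Sets related by $\sim_a$ have the same $C_a$, $X_{a-1}$, $z_a$ and $x_a$.*
- **(L3)** *For every set $W$ of at most $M$ colors outside $C_a$, there is an $S'\sim_aS$ disjoint from $W$.*

*Proof.* For each $S\in\mathcal S$, fix an order of its colors and an $s$–$v$ path $P_S$ in $F(S)$. Consider any sequence $(D_1,C_1,\dots,D_{a-1},C_{a-1},D_a)$ of subsets of $S$ with $a\le r$. Starting from $x_0=s$ and $X_0=\emptyset$, let $x_i$ be the successor on $P_S$ of the last vertex of $P_S$ in $\operatorname{hub}(D_i,x_{i-1},X_{i-1})$, and define $X_i$ as in the statement. We call $x_a$ the *landmark* of the sequence. It is $\bot$ if some step is undefined.

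Represent $S$ by the tuple of its colors and of the landmarks of all sequences, where subsets of $S$ are indexed by the positions of their colors. These tuples have bounded length. At the cost of a bounded factor, we may assume that they agree on $|S|$, on which landmarks are $\bot$, and on the relative order of the other landmarks along $P_S$. Apply Lemma 14 to obtain $\mathcal S^*$, and choose $f_0$ so that $|\mathcal S^*|>N^{2r-1}$.

Let $S[I]$ be the set of colors of $S$ at positions in $\operatorname{cl}(I)$. We first note that
$$\chi(x)\subseteq S[I]\quad\text{if $x\in\{s,v\}$ or $x$ is a vertex at a position in $I$.}\tag{1}$$
Indeed, apply Lemma 14(2) to $\operatorname{cl}(I)$ and $W=\chi(x)$. The resulting set $S'$ contains $\chi(x)$, because $x$ lies on $P_{S'}$. So these colors occupy positions in $\operatorname{cl}(I)$, where $S$ and $S'$ agree.

We now choose $D_a$, $C_a$ and $x_a$ for $a=1,\dots,r$, using the same positions for all $S\in\mathcal S^*$. Before step $a$ we have a set $J$ of at most $2a-2$ positions, initially empty, such that for every $S$:

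- the sets and vertices chosen in earlier steps occupy positions in $\operatorname{cl}(J)$;
- $X_{a-1}\cup\{x_{a-1}\}\subseteq R(S[J])$; and
- $P_S[x_{a-1},v]$ avoids $X_{a-1}$.

For a position $e$, the set $\operatorname{hub}(S[J\cup\{e\}],x_{a-1},X_{a-1})$ contains $x_{a-1}$ and lies in $R(S[J\cup\{e\}])$. If it contained $v$, then minimality would give $S[J\cup\{e\}]=S$. At most $2r-1$ positions would then determine every member of $\mathcal S^*$, contradicting $|\mathcal S^*|>N^{2r-1}$.

Thus each choice $D_a=S[J\cup\{e\}]$ has a landmark other than $\bot$. Choose $e$ so that this landmark is as late as possible on $P_S$; the same $e$ works for all $S$. Let $x_a$ be that landmark and $\pi$ its position, and put $C_a=S[J\cup\{\pi\}]$.

Since $\pi$ was also a possible choice for $e$, the path $P_S[x_a,v]$ avoids $z_a$, and hence it avoids $X_a$. We also have $X_a\subseteq R(C_a)$, and (1) gives $\chi(x_a)\cup\chi(v)\subseteq C_a$. By the definition of $x_a$, there is an $x_{a-1}$–$x_a$ path in $F(D_a\cup C_a)-X_{a-1}$. Adding $e$ and $\pi$ to $J$ therefore restores the three conditions.

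As $D_a\cup C_a\subseteq C_{a+1}$, we obtain (L1). Let $\sim_a$ be agreement on the closure of the set $J\cup\{\pi\}$ used to define $C_a$. Then (L2) holds by construction, and (L3) follows from Lemma 14(2). ∎

### 5.2 Building the Chain

**Lemma 16.** *There is a computable function $f$ such that, if $G$ has no $H_{r,h}$ minor, then every vertex has at most $f(k,r,h)\cdot N^{2r-1}$ survivors in each round.*

*Proof.* Suppose that $v$ has more than $f_0N^{2r-1}$ survivors, and apply Lemma 15 with a bounded value $M$ specified below. For $S\in\mathcal S^*$, let $G_a=G\langle C_a,X_{a-1}\rangle$. This graph is chain-free, and $z_a$ is one of its blank vertices. It contains $t$, since survivors do not reach $t$. We construct a chain minor backwards, one level at a time.

Put $h_a=h+2k(a-1)$. An *$a$-model* for $S$ consists of a color set $\Gamma\supseteq S$, its *palette*, and the following pairwise disjoint connected sets in $G_a$:

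- joints $U_{a-1}=\{z_a\},U_a,\dots,U_r$, all contained in $R(S)$;
- an apex $T$ containing $t$; and
- for each level $\ell\in\{a,\dots,r\}$, a collection of $h_a$ links, each adjacent to $U_{\ell-1}$, $U_\ell$ and $T$.

Each of these sets is given as a union of paths. We call a path *tight* if it uses only colors of $\Gamma$, and *loose* if it is covered by at most $3k$ classes. All paths of the model must be tight, except that $T$ may also have loose paths. The *size* of the model is $|\Gamma|$ plus the number of its paths.

**Claim.** *For each $a\in[r+1]$ there are bounded numbers $\beta_a,M_a$, independent of $M$, with the following property. Let $S\in\mathcal S^*$, and let $W$ be a set of colors outside $C_a$ with $|W|+M_a\le M$. Then some $S'\sim_aS$ has an $a$-model of size at most $\beta_a$ whose palette avoids $W$.*

The claim proves the lemma: with $M=M_1+k$ and $W=\emptyset$ we obtain a $1$-model, which is an $H_{r,h}$ minor.

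We prove the claim by downward induction. For $a=r+1$, take $S'=\Gamma=S$, $U_r=\{z_{r+1}\}$, $T=\{t\}$ and $M_{r+1}=0$. Now let $a\le r$. Let $m$ be sufficiently large in terms of $\beta_{a+1},k,r,h$, and put $M_a=M_{a+1}+m\beta_{a+1}$.

*Many models.* We choose $m$ sets $S_j\sim_aS$ with $(a+1)$-models, one after the other. Let $W_j$ consist of $W$ and all colors outside $C_a$ in the palettes chosen so far. By (L3), some set related to $S$ by $\sim_a$ avoids $W_j$. The induction hypothesis for this set and $W_j$ gives $S_j$ and its model, with palette $\Gamma_j$. The palettes avoid $W$ and pairwise intersect in exactly $C_a$. By (L2), all $S_j$ have the same $G_a$, $z_a$ and $x_a$.

*Lifting to $G_a$.* For each $S_j$, the graph $G_{a+1}$ arises from $G_a-z_a$ by erasing colors and contracting connected sets whose colors lie in $C_{a+1}\subseteq\Gamma_j$. We undo these contractions in the $j$-th model. Loose paths contain no blank vertices and are unaffected. Tight paths are routed through the contracted sets and remain tight. A bounded number of further tight paths inside contracted sets restores the connectivity and adjacencies of the model, and ensures that $t\in T$ and $x_a\in U_a$.

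By (L1), $G_a$ contains a $z_a$–$x_a$ path $\Pi_j$ that uses only colors from the set $C_{a+1}$ of $S_j$. The path $\Pi_j-z_a$ lies in the set that was contracted to $z_{a+1}$, so we may add it to $U_a$. The lifted model avoids $z_a$, and its joints lie in $R(S_j)$. Let the *$j$-th bundle* consist of its tight paths and $\Pi_j$.

*Untangling.* In $G_a$, these are pairwise color-disjoint $b$-bundles, where $b$ is bounded independently of $m$. By Lemma 13, we can keep many indices whose bundles pairwise meet only in a set $Z$ of blank vertices, with $|Z|$ bounded independently of $m$. Add the blank vertices $z_a$, $x_a$ and $v$ to $Z$.

Let $E_j$ be the initial subpath of $\Pi_j$ up to its first vertex in $Z\setminus\{z_a\}$. Its second vertex carries a color $c_j\in S_j\setminus C_a$. The sets $S_j$ form a sunflower with core $C_a$, and $s\in X_{a-1}\cup z_a$. So Lemma 6 gives a lead $\Lambda_j$ for all but boundedly many $j$. By the pigeonhole principle, we can keep many of these indices that agree on the last vertex $z'$ of $E_j$, on $Z\cap R(S_j)$, and on $Z\cap\Lambda_j$.

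Draw an arc from $i$ to $j\ne i$ if the $j$-th bundle meets $\Lambda_i\setminus Z$ or a loose path of the $i$-th model. Each class meets at most one bundle, and so does each vertex outside $Z$. The out-degrees are therefore bounded independently of $m$. By Observation 2, there is an independent set of $h_a+1$ indices, which we rename $0,1,\dots,h_a$.

*Adding a level.* Let $S'=S_0$. We start from its lifted model and put $U_{a-1}=\{z_a\}$. The links on level $a$ are the interiors of $E_1,\dots,E_{h_a}$. They are adjacent to $z_a$ and to $z'$, and $z'$ lies in $\Pi_0-z_a\subseteq U_a$. They avoid $Z$, and hence they avoid each other and all tight paths of the model. By independence, they also avoid its loose paths.

For each $j\in[h_a]$, take a path in $\Lambda_j$ from the second vertex of $E_j$ to $t$. Add to $T$ the part of this path after its last vertex in the $j$-th new link. This part is non-empty, since the link lies in $R(S_j)$ and $t$ does not. It consists of at most $2k$ blank vertices, which are tight paths, and at most $2k+1$ loose paths. Now $T$ is connected and adjacent to all new links.

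It remains to check what the added parts can meet. By independence, $\Lambda_j$ meets the other chosen bundles only in $Z\cap\Lambda_j$. In particular, it avoids the other new links. The set $Z\cap\Lambda_j$ is disjoint from $Z\cap R(S_j)=Z\cap R(S_0)$, so $\Lambda_j$ avoids all joints, including $z_a$. Finally, $Z\cap\Lambda_j$ is the same set of at most $2k$ vertices for all $j$. Thus at most $2k$ old links are hit, and we can keep $h_{a+1}-2k=h_a$ intact links on each old level.

The result is an $a$-model for $S_0$ of bounded size, with palette $\Gamma_0\cup\dots\cup\Gamma_{h_a}$. This proves the claim and the lemma. ∎

Lemmas 5 and 16 together yield our main algorithmic result.

**Theorem 17.** *There is a computable function $f$ such that weighted CCP can be solved on $H_{r,h}$-minor-free graphs in time $f(k,r,h)\cdot N^{4r+O(1)}$.*

## 6 The Dichotomy

For the lower bounds we connect all colors through the apex, as Eiben and Kanj do [2]. The first part below is the standard reduction for paths with few colors, combined with their observation.

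**Proposition 18.** *CCP parameterized by $k$ is W[2]-hard on the class of all chains. Moreover, under ETH there is a $\delta>0$ such that for every sufficiently large $r$, CCP on $\{H_{r,h}:h\ge1\}$ with $k=\binom r2$ cannot be solved in time $O(N^{\delta r})$.*

*Proof.* Given $k$ and non-empty families $\mathcal A_1,\dots,\mathcal A_r$ of color sets, let $h=\max_a|\mathcal A_a|$. Assign the sets of $\mathcal A_a$ to the links on level $a$ of $H_{r,h}$, with repetitions if necessary. Leave the joints blank, and give the apex all colors and $k+1$ new ones. Every class is connected. With $s=u_0$ and $t=u_r$, this is a yes-instance exactly if one set can be picked from each family so that the union has size at most $k$.

For an instance $(A_1,\dots,A_r;k)$ of the W[2]-hard Hitting Set problem [1], take $\mathcal A_a=\{\{x\}:x\in A_a\}$. This proves the first statement.

Under ETH there is a $\gamma>0$ such that 3-SAT with $m$ clauses cannot be solved in time $O(2^{\gamma m})$ [8]. Split the clauses into $r$ groups of size at most $\lceil m/r\rceil$, and reject if some group is unsatisfiable. For each satisfying assignment $\varphi$ of the variables of group $a$, put one set into $\mathcal A_a$. For every $a'\ne a$, this set contains the color $(\{a,a'\},\varphi')$, where $\varphi'$ is the restriction of $\varphi$ to the variables shared by groups $a$ and $a'$.

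A choice of one set per family uses at least $\binom r2$ colors, with equality exactly if the assignments are pairwise consistent. For fixed $r$, the instance has size $8^{m/r}m^{O(1)}$ and can be built within this time. The second statement follows with $\delta=\gamma/4$. ∎

For a minor-closed class $\mathcal G$, let $\rho(\mathcal G)$ be the least $r$ such that $H_{r,h}\notin\mathcal G$ for some $h$, or $\infty$ if there is none. Theorem 17 and Proposition 18 give the following classification.

**Theorem 19.** *Let $\mathcal G$ be a minor-closed class and $\rho=\rho(\mathcal G)$.*

1. *If $\rho=\infty$, then CCP on $\mathcal G$ is W[2]-hard parameterized by $k$.*
2. *If $\rho<\infty$, then weighted CCP on $\mathcal G$ can be solved in time $f_{\mathcal G}(k)\cdot N^{O(\rho)}$. Under ETH, every algorithm with running time $f(k)\cdot N^{e}$ on $\mathcal G$ has $e=\Omega(\rho)$, even without weights.*

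In particular, unless FPT = W[2], CCP is fixed-parameter tractable on $H$-minor-free graphs if and only if $H$ is a minor of a chain.

## 7 Obstacles on Surfaces

For $r=1$ a single sunflower suffices, and we can avoid Ramsey's theorem.

**Theorem 20.** *Weighted CCP can be solved on $K_{3,h}$-minor-free graphs in time $(k+h)^{O(k^2)}N^{O(1)}$.*

*Proof.* Put $n=2k+2$, $\varepsilon=1/(42nkh)$, and
$$\mu_0=\max\{3hn^3,\ 2kn^n,\ 3/\varepsilon\},\qquad m=\mu_0\varepsilon^{-n}=(k+h)^{O(k)}.$$
By Lemmas 1 and 5, it suffices to show that no $m$ survivors for a vertex $v$ have equal size and form a sunflower. Suppose that $S_1,\dots,S_m$ do, with core $C$. By minimality $C$ does not reach $v$, so $s$ and $v$ are distinct blank vertices of $G\langle C,\emptyset\rangle$. In this graph, choose $s$–$v$ paths $P_i$ with $\chi(P_i)\subseteq S_i\setminus C$.

Start with $Z=\{s,v\}$. While $|Z|<n$ and some vertex outside $Z$ lies on at least an $\varepsilon$ fraction of the current paths, keep only those paths and add the vertex to $Z$. We end with $\mu\ge\mu_0$ paths, each containing $Z$. All vertices of $Z$ are blank.

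Suppose $|Z|=n$. By Lemma 9, each path contains a tripod for three vertices of $Z$, and $3h$ paths give the same triple $(z,z',z'')$. Join the second vertex of each of these tripods to $z''$ through its class $V_c$. Corollary 8 then gives a $K_{3,h}$ minor.

Now suppose $|Z|<n$. Let $E_i$ be the initial subpath of $P_i$ up to its first vertex in $Z\setminus\{s\}$, and let $c_i$ be a color of its second vertex. By Lemma 6, at least $\mu/2$ indices have a lead $\Lambda_i$, and at least $\mu/(2n)$ of these agree on the last vertex of $E_i$.

Since $Z\subseteq R(S_i)$, the lead $\Lambda_i$ avoids $Z$. It therefore meets at most $3k+2k\varepsilon\mu\le3k\varepsilon\mu$ of the paths. By Observation 2, there are at least
$$\frac{\mu/(2n)}{7k\varepsilon\mu}=3h$$
of these indices such that $\Lambda_i\cap E_j=\emptyset$ for all distinct $i,j$ among them. Joining the second vertex of each $E_i$ to $t$ within $\Lambda_i$, we again obtain a $K_{3,h}$ minor from Corollary 8. ∎

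Consider a cell decomposition of a surface of Euler genus $g$, and obstacles given as sets of faces that are connected in the dual graph. Obstacle removal is then CCP on the dual graph. By Euler's formula, this graph has no $K_{3,2g+3}$ minor.

**Corollary 21.** *On a surface of Euler genus $g$, one can find a minimum-weight set of at most $k$ connected obstacles whose removal opens a path between two given faces, or decide that there is none, in time $(k+g)^{O(k^2)}N^{O(1)}$.*

## 8 Conclusion

We have shown that chains are the only obstruction to fixed-parameter tractability of connected obstacle removal within minor-closed classes, and that their length determines the degree of the polynomial up to a constant factor. The dependence on $k$ remains open. For unweighted planar instances the algorithm of Kumar et al. [11] is faster than ours, and we do not know whether time $2^{O(k)}N^{O(1)}$ can be achieved on the torus. It would also be interesting to find the corresponding classification when many terminals have to be connected.
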